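\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\title{A Galvin-Hajnal theorem for the ultrafilter number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular cardinals, ultrafilter number, cardinal characteristics,
regular ultrafilters, Galvin-Hajnal theorem}
\subjclass[2010]{03E04, 03E05, 03E17}

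\begin{document}

\begin{abstract}
  We show that the ultrafilter number obeys the Galvin-Hajnal bound at every singular
  strong limit cardinal of uncountable cofinality, which answers a question of
  Lambie-Hanson for these cardinals. We also sharpen his bounds for the meeting, density,
  reaping, and dominating numbers and extend them from canonical to arbitrary functions.
\end{abstract}

\maketitle

\section{Introduction}

Silver \cite{silver} discovered that the Generalized Continuum Hypothesis cannot fail for
the first time at a singular cardinal of uncountable cofinality. Galvin and Hajnal made
this quantitative by assigning a rank $\|\varphi\|_S$ to each ordinal-valued function
$\varphi$ on a stationary set $S$ (see Section \ref{rank_section}).

\begin{theorem}[Galvin-Hajnal \cite{galvin_hajnal}] \label{gh_thm}
  Let $\kappa$ be a singular strong limit cardinal of cofinality $\theta > \omega$, and let
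  $\langle \kappa_i \mid i < \theta \rangle$ enumerate a club of cardinals in $\kappa$. If
  $2^{\kappa_i} \leq \kappa_i^{+\varphi(i)}$ for every $i$ in a stationary set
  $S \subseteq \theta$, then $2^\kappa \leq \kappa^{+\|\varphi\|_S}$.
\end{theorem}

Building on work of Kojman \cite{kojman}, Lambie-Hanson \cite{lh} obtained results of the
same kind for the meeting number $m(\theta,\kappa)$, the density $d(\theta,\kappa)$, the
reaping number $\mf r_\kappa$, and the dominating number $\mf d_\kappa$. His Main Theorem
applies when $\varphi$ is a canonical function, say of rank $\beta$. It bounds each of these
characteristics by the sum of $\kappa^{+\beta}$ and certain error terms. If $\beta$ is
infinite, or if the characteristic is $\mf d_\kappa$, the error is at least
$d(\mathrm{NS}_\theta \restriction S)$, the density of the nonstationary ideal on $S$. He
singled out the ultrafilter number $\mf u_\kappa$ as the main case left untreated and asked
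whether a version of his theorem holds for it \cite[Question 6.2]{lh}.

The ultrafilter number of a singular strong limit cardinal $\mu$ is not determined by
$2^\mu$. Garti and Shelah \cite{garti_shelah} proved the consistency of
$\mf u_\mu = \mu^+ < 2^\mu$, and with Gitik \cite{ggs} they obtained this at
$\mu = \aleph_\omega$. On the other hand, Wu \cite{wu} recently showed that
$\mf u_{\aleph_\omega} = 2^{\aleph_\omega} = \aleph_{\omega+2}$ in a model of Gitik.

Here we answer Lambie-Hanson's question positively for all strong limit $\kappa$, and we
strengthen his theorem for each of the other four characteristics. The following statement
collects the parts of our results that are easiest to formulate. The characteristics are
defined in Section \ref{instance_section}.

\begin{maincor}
  Assume that
  \begin{itemize}
    \item $\omega < \theta = \cf(\kappa) < \kappa$, and
    $\langle \kappa_i \mid i < \theta \rangle$ enumerates a club of cardinals in $\kappa$,
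    with $\kappa_0 > \theta$;
    \item $S \subseteq \theta$ is stationary, $\varphi : S \to \On$ is any function, and
    $\beta = \|\varphi\|_S$.
  \end{itemize}
  Then the following hold.
  \begin{enumerate}
    \item If $\kappa$ is a strong limit and $\mf u_{\kappa_i} \leq \kappa_i^{+\varphi(i)}$
    for all $i \in S$, then $\mf u_\kappa \leq \kappa^{+\beta}$.
    \item If $\nu^\theta \leq \kappa^{+\beta}$ for all $\nu < \kappa$, then the same
    implication holds for the meeting, density, reaping, and dominating numbers, whether
    or not $\kappa$ is a strong limit.
    \item If $\varphi$ is canonical, then it holds for the dominating number with no
    assumption on cardinal arithmetic.
  \end{enumerate}
\end{maincor}

For example, if $\aleph_{\omega_1}$ is a strong limit and
$\mf u_{\aleph_\alpha} = \aleph_{\alpha+1}$ for stationarily many $\alpha < \omega_1$, then
$\mf u_{\aleph_{\omega_1}} = \aleph_{\omega_1+1}$. Clause (2) removes the restriction to
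canonical functions from the Main Corollary of \cite{lh}. Our Main Theorem, at the end of
Section \ref{instance_section}, also eliminates $d(\mathrm{NS}_\theta \restriction S)$ from
all of the bounds in \cite{lh}. We do not know whether the strong limit hypothesis in (1)
can be weakened.

Most of the work goes into (1). Arguments in the style of Silver guess a given function on
a stationary set that depends on the function. This is enough to produce an unreaped
family, but to generate an ultrafilter we want the same stationary set every time. We
achieve this by guessing $2^\theta$ functions at once. For that we must know that powers of
an ultrafilter on $\kappa_i$, ordered by reverse inclusion, have no larger cofinality than
the ultrafilter itself. This will follow from a $\zfc$ theorem of independent interest
(Theorem \ref{ultrapower_thm}): if a uniform ultrafilter on a singular strong limit cardinal
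$\mu$ is generated by fewer than $2^\mu$ sets, then its ultrapower of any $\tau < \mu$ has
fewer than $\mu$ elements.

The closest earlier work on this point that we know of is Wu's \cite{wu}. He bounds the
character of a regular ultrafilter on $\aleph_\omega$ from below, and he treats non-regular
ones by an argument resembling one of Kanamori \cite{kanamori}. Our proof also divides into
a regular and a non-regular case, and we indicate the points of contact as they arise.

Section \ref{rank_section} contains background on ranks. The results on ultrafilters are in
Section \ref{ultrafilter_section}, which can be read on its own. Section
\ref{catching_section} provides the guessing lemma common to all five characteristics, and
Section \ref{instance_section} applies it to each in turn. Section \ref{question_section}
lists some remaining problems.

\subsection{Notation and conventions}
We follow \cite{jech} for general set theory. Functions are identified with their graphs,
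and ${^X}Y$ is the set of functions from $X$ to $Y$. Except in Section
\ref{ultrafilter_section}, the objects $\kappa$, $\theta$, and
$\langle \kappa_i \mid i < \theta \rangle$ are as in the Main Corollary. We use Fodor's lemma
in the following form: if $f(i) < \kappa_i$ for all $i$ in a stationary set $T$, then there
is $j < \theta$ such that $f(i) < \kappa_j$ for stationarily many $i \in T$.

\section{Ranks and canonical functions} \label{rank_section}

For a stationary $S \subseteq \theta$ and ordinal-valued functions $\psi, \varphi$ defined on
$S$, write $\psi <_S \varphi$ if $\psi(i) < \varphi(i)$ for all but nonstationarily many
$i \in S$, and define $\leq_S$ likewise. The relation $<_S$ is well-founded, and
\[
  \|\varphi\|_S = \sup\{\|\psi\|_S + 1 \mid \psi <_S \varphi\}
\]
is its rank function. For nonstationary $S$ we set $\|\varphi\|_S = \infty$. The next facts
are standard; see \cite{galvin_hajnal} or \cite[Chapter 24]{jech}. The third holds because
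the constant function with value $\beta$ has rank at least $\beta$.

\begin{fact} \label{rank_fact}
  Let $S \subseteq \theta$ be stationary and $\varphi : S \to \On$.
  \begin{enumerate}
    \item $\|\varphi + 1\|_S = \|\varphi\|_S + 1$.
    \item If $S = S_0 \cup S_1$, then
    $\|\varphi\|_S = \min\{\|\varphi\|_{S_0}, \|\varphi\|_{S_1}\}$.
    \item The set $\{i \in S \mid \varphi(i) \leq \|\varphi\|_S\}$ is stationary.
  \end{enumerate}
\end{fact}

The \emph{canonical function} $\varphi_\beta : \theta \to \On$ is defined recursively as the
$\leq_\theta$-least function lying $<_\theta$-above $\varphi_\alpha$ for every
$\alpha < \beta$, provided that all of these functions exist. It is unique modulo the club
filter.

\begin{fact}[{\cite[Propositions 2.3--2.5 and Corollary 2.8]{lh}}] \label{canonical_fact}
  Suppose that $\varphi_\beta$ exists and $T \subseteq \theta$ is stationary.
  \begin{enumerate}
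    \item $\|\varphi_\beta\|_T = \beta$.
    \item On a club, $\varphi_0 = 0$ and $\varphi_{\beta+1} = \varphi_\beta + 1$. If $\beta$
    is a nonzero limit ordinal, then so is $\varphi_\beta(i)$ for club many $i$.
    \item If $\psi <_T \varphi_\beta$, then $\psi \leq \varphi_\alpha$ on a stationary subset
    of $T$ for some $\alpha < \beta$.
    \item For some stationary $T' \subseteq T$, the product
    $\prod_{i \in T'} \kappa_i^{+\varphi_\beta(i)+1}$ has a $<_{T'}$-cofinal subset of size
    at most $\kappa^{+\beta+1}$.
  \end{enumerate}
\end{fact}

Clause (4) is derived in \cite{lh} from theorems of Jech \cite{jech_variation}. We will
combine it with the following consequence of Shelah's PCF theory
\cite{cardinal_arithmetic}; see also \cite[\S 4]{abraham_magidor}.

\begin{fact} \label{generator_fact}
  Let $A$ be a set of regular cardinals with $|A| < \min(A)$, and let $\lambda$ be an
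  infinite cardinal. There is a family $\mc A$ of at most $\lambda$ subsets of $A$ such that
  \begin{enumerate}
    \item for $B \in \mc A$, the product $\prod B$ has cofinality at most $\lambda$ under
    pointwise domination;
    \item every ultrafilter $D$ on $A$ with $\cf(\prod A/D) \leq \lambda$ contains a member
    of $\mc A$.
  \end{enumerate}
\end{fact}

Indeed, $\mc A$ can be taken to consist of one generator for each element of
$\mathrm{pcf}(A)$ that is at most $\lambda$.

\section{Characters and ultrapowers} \label{ultrafilter_section}

\begin{definition}
  Let $U$ be a uniform ultrafilter on an infinite cardinal $\mu$.
  \begin{enumerate}
    \item $\chi(U)$ is the least size of a \emph{base} for $U$, that is, of a family
    $\mc B \subseteq U$ such that each $X \in U$ includes some $B \in \mc B$.
    \item $\chi^*(U)$ is defined in the same way, with $B \subseteq X$ weakened to
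    $|B \setminus X| < \mu$.
    \item For infinite cardinals $\tau$ and $\sigma$, $U$ is
    \emph{$(\tau^+,\sigma)$-regular} if there are sets $Z_\alpha \in U$, for
    $\alpha < \sigma$, such that each point of $\mu$ lies in $Z_\alpha$ for at most $\tau$
    values of $\alpha$.
  \end{enumerate}
\end{definition}

Throughout this section, $\mu$ is a singular strong limit cardinal of cofinality $\rho$
(possibly $\rho = \omega$), $U$ is a uniform ultrafilter on $\mu$, and $\mc B \subseteq U$ is a
family of size $\lambda := \chi^*(U)$ as in (2). The usual diagonalization gives
$\lambda > \mu$.

A set is \emph{small} if its size is less than $\mu$, and ``a.e.'' refers to $U$. A
\emph{witness} for $X \in U$ is a pair $(B,\nu)$ such that $B \in \mc B$, $\nu < \mu$ is an
infinite cardinal, and $|B \setminus X| < \nu$. Every $X \in U$ has a witness, and there are
only $\lambda$ pairs $(B,\nu)$ in all. Recall that the product of an increasing
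$\rho$-sequence of infinite cardinals with supremum $\mu$ has size $\mu^\rho = 2^\mu$.

\begin{theorem} \label{ultrapower_thm}
  If $\chi^*(U) < 2^\mu$, then $|{^\mu}\tau/U| < \mu$ for every $\tau < \mu$.
\end{theorem}

We need two theorems of Shelah. The first combines his cov vs.\ pp theorem with his
representation theorem for uncountable cofinality. The second is the revised
$\mathsf{GCH}$ theorem.

\begin{fact}[{\cite[II, 5.4 and VIII, 1.6]{cardinal_arithmetic}}] \label{scale_fact}
  If $\rho > \omega$ and $\mu \leq \lambda < 2^\mu$, then there is an increasing sequence
  $\langle \mu_\xi \mid \xi < \rho \rangle$ of regular cardinals with supremum $\mu$ whose
  product has true cofinality $\lambda^+$ modulo the ideal of bounded subsets of $\rho$.
\end{fact}

\begin{fact}[{\cite[Conclusion 1.2(4)]{rgch}}] \label{rgch_fact}
  If $\lambda > \mu$, then there are $\sigma < \mu$ and $\mc P \subseteq [\lambda]^{<\mu}$ with
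  $|\mc P| = \lambda$ such that every small subset of $\lambda$ is the union of fewer than
  $\sigma$ members of $\mc P$.
\end{fact}

\subsection{Regular ultrafilters}

At $\aleph_\omega$, Wu \cite[Lemma 2]{wu} bounds the character of a regular ultrafilter from
below by the bounding numbers of products of regular cardinals. The functions $h_{B,\nu}$
in Case 1 below are of the same kind as those in his proof. The use of Fact
\ref{rgch_fact} in Case 2 was suggested by the work of Raghavan and Shelah
\cite{raghavan_shelah} on reaping numbers at regular cardinals.

\begin{lemma} \label{regular_lemma}
  Suppose that there is an infinite $\tau < \mu$ such that $U$ is $(\tau^+,\sigma)$-regular
  for all $\sigma < \mu$. Then $\chi^*(U) = 2^\mu$.
\end{lemma}

\begin{proof}
  Assume that $\lambda < 2^\mu$. We are free to increase $\tau$, so assume $\tau \geq \rho$.
  Putting together $\rho$ many families, we see that $U$ is $(\tau^+,\mu)$-regular.

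  If $\rho > \omega$, take $\langle \mu_\xi \mid \xi < \rho \rangle$ from Fact
  \ref{scale_fact}. Passing to a cofinal subsequence, arrange that
  $|\prod_{\zeta < \xi} \mu_\zeta| < \mu_\xi$ for all $\xi$. If $\rho = \omega$, let
  $\langle \mu_\xi \mid \xi < \omega \rangle$ be any increasing sequence of infinite cardinals
  with supremum $\mu$. In this case, also use Fact \ref{rgch_fact} to fix a regular
  uncountable $\sigma < \mu$ and a family $\mc P$ of at most $\lambda$ infinite subsets of
  $\mc B$ such that every subset of $\mc B$ of size $\sigma$ includes a member of $\mc P$,
  and assume $\tau \geq \sigma$.

  Let $P = \prod_{\xi < \rho} \mu_\xi$ and $L_\xi = \prod_{\zeta < \xi} \mu_\zeta$. Each $L_\xi$
  is small, so $\bigcup_{\xi < \rho} [L_\xi]^{\leq \tau}$ has size at most $\mu$. Choose
  $Z_a \in U$, for $a$ in this set, so that each point lies in $Z_a$ for at most $\tau$ many
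  $a$. For $x < \mu$, let $t(x)$ consist of those initial segments (proper or not) of
  elements of $\bigcup\{a \mid x \in Z_a\}$ whose length $\xi$ satisfies $\mu_\xi \leq x$.
  Then $t(x)$ is a tree of size at most $\tau$ and of height less than $\rho$, and each
  $a \in [L_\xi]^{\leq \tau}$ is included in $t(x)$ for a.e.\ $x$.

  For $b \in P$, define $g_b : \mu \to \rho$ by letting $g_b(x)$ be the least $\xi$ with
  $b \restriction \xi \notin t(x)$. Thus
  \[
    g_b(x) > \xi \iff b \restriction \xi \in t(x).
  \]
  Call $g : \mu \to \On$ \emph{high} if, for each $\xi < \rho$, we have $g > \xi$ a.e. By the
  previous paragraph, the pointwise minimum of at most $\tau$ of the functions $g_b$ is high.

  \begin{claim}
    If $g$ is high, then at most $\lambda$ many $b \in P$ satisfy $g \leq g_b$ a.e. In
    particular, there is $c \in P$ with $g_c < g$ a.e.
  \end{claim}

  To see this, fix a pair $(B,\nu)$. Choose a small $Q \subseteq B$ that contains, for each
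  $\xi < \rho$, at least $\nu$ points $x$ with $g(x) > \xi$. If $(B,\nu)$ is a witness for
  $\{x \mid g(x) \leq g_b(x)\}$, then all proper initial segments of $b$ lie in the small set
  $\bigcup_{x \in Q} t(x)$. This leaves fewer than $\mu$ possibilities for $b$. As there are
  $\lambda$ pairs and $|P| = 2^\mu > \lambda$, the Claim follows.

  \textbf{Case 1: $\rho > \omega$.} Fix a pair $(B,\nu)$. For every $\xi < \rho$ and
  $s \in L_\xi$, choose a set $Q_s \subseteq \{x \in B \mid s \in t(x)\}$ of size $\nu$. If
  $\mu_\xi > \nu + \tau$, let
  \[
    h_{B,\nu}(\xi) = \sup\{u(\xi) \mid s \in L_\xi,\ x \in Q_s,\ u \in L_{\xi+1} \cap t(x)\},
  \]
  and otherwise let $h_{B,\nu}(\xi) = 0$. Since $\mu_\xi$ is regular and greater than
  $|L_\xi|$, we have $h_{B,\nu} \in P$.

  Given $b \in P$, use the Claim to find $c \in P$ with $g_c < g_b$ a.e., and let $(B,\nu)$ be
  a witness for $\{x \mid g_c(x) < g_b(x)\}$. For each $\xi < \rho$, some
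  $x \in Q_{c \restriction \xi}$ satisfies $\xi < g_c(x) < g_b(x)$, and therefore
  $b \restriction (\xi+1) \in t(x)$. Hence $b(\xi) \leq h_{B,\nu}(\xi)$ for all large $\xi$.
  So $P$ has a cofinal subset of size at most $\lambda$ modulo the bounded ideal, a
  contradiction.

  \textbf{Case 2: $\rho = \omega$.} For $p \in \mc P$, let
  $g^p(x) = |\{B \in p \mid x \in B\}|$. This function is high, because $p$ is an infinite
  subset of $U$. We show that for every $b \in P$ there is $p \in \mc P$ with
  $g^p \leq g_b$ a.e. By the Claim, this gives the contradiction $|P| \leq \lambda$.

  Fix $b$. Using the Claim and $\sigma \leq \tau$, recursively choose $c_\alpha \in P$, for
  $\alpha < \sigma$, such that
  \[
    X_\alpha := \{x \mid g_{c_\alpha}(x) < g_b(x) \text{ and }
    g_{c_\alpha}(x) < g_{c_\gamma}(x) \text{ for all } \gamma < \alpha\} \in U.
  \]
  A point $x$ lies in $X_\alpha$ for at most $g_b(x) < \omega$ values of $\alpha$. Choose
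  $B_\alpha \in \mc B$ with $B_\alpha \setminus X_\alpha$ small. Since $\sigma$ is regular and
  uncountable, there are $n < \omega$ and $I \in [\sigma]^\sigma$ such that
  $|B_\alpha \setminus X_\alpha| \leq \mu_n$ for all $\alpha \in I$. Then
  $N = \bigcup_{\alpha \in I} (B_\alpha \setminus X_\alpha)$ is small, and each $x \notin N$
  lies in $B_\alpha$ for at most $g_b(x)$ many $\alpha \in I$. No $B_\alpha$ is included in
  $N$, so $\alpha \mapsto B_\alpha$ is finite-to-one on $I$. Thus
  $\{B_\alpha \mid \alpha \in I\}$ includes some $p \in \mc P$, and $g^p \leq g_b$ outside $N$.
\end{proof}

\subsection{Non-regular ultrafilters}

The next lemma is the heart of the argument. From a large ultrapower it extracts long
sequences in $U$ for which the size of a subfamily nearly determines whether its
intersection is in $U$. The choice of the functions $h_\alpha$ is modeled on Silver's
analysis of indecomposable ultrafilters \cite{silver_indecomposable}.

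\begin{lemma} \label{family_lemma}
  Suppose that $\chi^*(U) < 2^\mu$ and that $|{^\mu}\tau_0/U| \geq \mu$ for some infinite
  $\tau_0 < \mu$. Then for every infinite $\tau < \mu$ there is an infinite $\sigma < \mu$ with
  the following property. For every infinite $\nu < \mu$, there are sets $X_\gamma \in U$, for
  $\gamma < \nu$, such that, for all $a \subseteq \nu$,
  \begin{enumerate}
    \item if $|a| \leq \tau$, then $\bigcap_{\gamma \in a} X_\gamma \in U$;
    \item if $|a| \geq \sigma$, then $\bigcap_{\gamma \in a} X_\gamma \notin U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma \ref{regular_lemma}, there is $\delta < \mu$ such that $U$ is not
  $(\tau^+,\delta)$-regular. The set $R = {^\delta}\tau_0$ is small, so by the same lemma there
  is $\sigma < \mu$ such that $U$ is not $(|R|^+,\sigma)$-regular. For $w \subseteq {^\mu}R$,
  put
  \[
    w(x) = \{f(x) \mid f \in w\}, \qquad
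    \cl(w) = \{y \in {^\mu}R \mid y(x) \in w(x) \text{ for a.e.\ } x\}.
  \]

  Fix $\nu$. There is a small $\mc F \subseteq {^\mu}R$ such that
  \begin{itemize}
    \item[($*$)] for all $w \in [\mc F]^{\leq \nu}$ and $y \in {^\mu}R$, there is
    $f \in \mc F$ such that, for every $v \subseteq w$, we have $f \in \cl(v)$ if and only if
    $y \in \cl(v)$.
  \end{itemize}
  Indeed, for each $w$ there are at most $2^{2^\nu}$ possibilities for
  $\{v \subseteq w \mid y \in \cl(v)\}$. We therefore obtain $\mc F$ by closing off in $\nu^+$
  steps, adding at most $2^{2^\nu}$ functions at each step.

  \begin{claim}
    There is $y \in {^\mu}R$ such that $y \notin \cl(w)$ for all $w \in [\mc F]^{\leq \tau}$.
  \end{claim}

  We choose functions $h_\alpha : \mu \to \tau_0$ by recursion on $\alpha < \delta$. Let
  $E_\alpha$ be the equivalence relation on $\mu$ that identifies two points when no
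  $f \in \mc F$ and no $h_{\alpha'}$ with $\alpha' < \alpha$ distinguishes them. As $\mu$ is a
  strong limit, $E_\alpha$ has fewer than $\mu$ classes, and fewer than $\mu$ functions from
  $\mu$ to $\tau_0$ are constant on every class. Since $|{^\mu}\tau_0/U| \geq \mu$, we can
  choose $h_\alpha$ that is not a.e.\ equal to any of these functions. Let
  $y(x) = \langle h_\alpha(x) \mid \alpha < \delta \rangle$.

  Suppose that $y \in \cl(w)$, where $w \in [\mc F]^{\leq \tau}$. For $\alpha < \delta$, let
  $Z_\alpha$ be the set of $x$ such that two members of $w(x)$ differ for the first time at
  $\alpha$. Each point lies in $Z_\alpha$ for at most $\tau$ values of $\alpha$, so we can fix
  $\alpha$ with $Z_\alpha \notin U$. Consider the set
  \[
    \{u(\alpha) \mid u \in w(x),\ u \restriction \alpha = y(x) \restriction \alpha\}.
  \]
  It depends only on the $E_\alpha$-class of $x$. It equals $\{h_\alpha(x)\}$ whenever
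  $x \notin Z_\alpha$ and $y(x) \in w(x)$, and hence for a.e.\ $x$. This contradicts the
  choice of $h_\alpha$ and proves the Claim.

  Fix $y$ as in the Claim. We now choose $f_\gamma \in \mc F$ by recursion on $\gamma < \nu$,
  writing $w_a$ for $\{f_\gamma \mid \gamma \in a\}$. By ($*$), we can do this so that
  \[
    f_\gamma \in \cl(w_a) \iff y \in \cl(w_a) \qquad \text{for all } a \subseteq \gamma.
  \]
  Let $X_\gamma = \{x \mid f_\gamma(x) \neq y(x)\}$. Then
  $\bigcap_{\gamma \in a} X_\gamma \in U$ if and only if $y \notin \cl(w_a)$, so (1) holds.

  For (2), suppose that $|a| \geq \sigma$ and $y \notin \cl(w_a)$. For every $\gamma \in a$ we
  have $y \notin \cl(w_{a \cap \gamma})$, and hence $f_\gamma \notin \cl(w_{a \cap \gamma})$. In
  other words,
  \[
    Z'_\gamma := \{x \mid f_\gamma(x) \notin w_{a \cap \gamma}(x)\} \in U.
  \]
  For a fixed $x$, the values $f_\gamma(x)$ for those $\gamma \in a$ with $x \in Z'_\gamma$ are
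  distinct elements of $R$. So $U$ is $(|R|^+,\sigma)$-regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultrapower_thm}]
  Suppose that the theorem fails, so that Lemma \ref{family_lemma} applies. By Lemma
  \ref{regular_lemma}, fix $\tau < \mu$ such that $U$ is not $(\rho^+,\tau)$-regular, and let
  $\sigma$ be given by Lemma \ref{family_lemma} for this $\tau$. Take an increasing sequence
  $\langle \mu_\xi \mid \xi < \rho \rangle$ of infinite cardinals with supremum $\mu$. For each
  $\xi$, let $\langle X^\xi_\gamma \mid \gamma < \mu_\xi \rangle$ be as in that lemma with
  $\nu = \mu_\xi$. For $b \in P := \prod_{\xi < \rho} \mu_\xi$ and $x < \mu$, put
  \[
    A_b(x) = \{\xi < \rho \mid x \in X^\xi_{b(\xi)}\}.
  \]

  For as long as possible, choose $b_\alpha \in P$ by recursion on $\alpha < \tau$ so that
  \[
    \rho \cap \bigcap_{\alpha' < \alpha} A_{b_{\alpha'}}(x) \not\subseteq A_{b_\alpha}(x)
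    \qquad \text{for a.e.\ } x.
  \]
  A given $x$ satisfies this for at most $\rho$ values of $\alpha$, so the recursion halts at
  some $\alpha < \tau$. For $\xi < \rho$, let
  $Y_\xi = \bigcap_{\alpha' < \alpha} X^\xi_{b_{\alpha'}(\xi)}$, an empty intersection being
  $\mu$. By Lemma \ref{family_lemma}(1), $Y_\xi \in U$. Because the recursion halted, for
  every $b \in P$ the set
  \[
    C_b := \{x \mid \text{for all } \xi < \rho, \text{ if } x \in Y_\xi
    \text{ then } x \in X^\xi_{b(\xi)}\}
  \]
  belongs to $U$.

  Fix a pair $(B,\nu)$. If it is a witness for $C_b$, then, for every $\xi < \rho$, the
  ordinal $b(\xi)$ lies in
  \[
    \Gamma_\xi := \{\gamma < \mu_\xi \mid |(B \cap Y_\xi) \setminus X^\xi_\gamma| < \nu\}.
  \]
  If $\Gamma_\xi$ had a subset $a$ of size $\sigma$, then $\bigcap_{\gamma \in a} X^\xi_\gamma$
  would contain all but a small part of $B \cap Y_\xi$. It would then belong to $U$, contrary
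  to Lemma \ref{family_lemma}(2). So $(B,\nu)$ is a witness for $C_b$ for at most
  $\sigma^\rho < \mu$ many $b$. It follows that $2^\mu = |P| \leq \lambda$, a contradiction.
\end{proof}

\subsection{Powers of an ultrafilter}

We first show that the two notions of character agree. Consequently, so do the two versions
of the ultrafilter number of $\mu$ that appear in the literature (see \cite{wu}). The way
in which non-regularity halts the recursion below comes from \cite{kanamori}; compare
\cite[Lemma 1]{wu}.

\begin{lemma} \label{character_lemma}
  $\chi(U) = \chi^*(U)$.
\end{lemma}

\begin{proof}
  We may assume that $\lambda < 2^\mu$. By Lemma \ref{regular_lemma}, there is $\sigma < \mu$
  such that $U$ is not $(\omega_1,\sigma)$-regular. Fix an infinite $\tau < \mu$. We will find
  $\lambda$ sets in $U$ such that each $s \in [\mu]^{\leq \tau}$ is disjoint from one of them.
  This suffices: as $\tau$ varies, the intersections of these sets with members of $\mc B$
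  form a base.

  We choose functions $e_\alpha : \mu \to \tau$ recursively, and we write $[x]_\alpha$ for the
  set of points that no $e_{\alpha'}$ with $\alpha' < \alpha$ distinguishes from $x$. For as
  long as possible, choose $e_\alpha$ so that $|[x]_{\alpha+1}| < |[x]_\alpha|$ for a.e.\ $x$.
  A given $x$ satisfies this inequality for only finitely many $\alpha$, so the recursion
  halts at some $\alpha < \sigma$. The sets $[x]_\alpha$ form a partition $\mc Q$ of $\mu$ into
  fewer than $\mu$ pieces, with the following properties.
  \begin{itemize}
    \item[(a)] If $|Z \cap Q| < |Q|$ for all $Q \in \mc Q$, then $Z \notin U$. Otherwise the
    characteristic function of $Z$ would continue the recursion.
    \item[(b)] The set $G = \bigcup\{Q \in \mc Q \mid \cf(|Q|) > \tau\}$ is in $U$. Indeed, the
    singleton pieces have small union, and every other piece outside $G$ can be cut into at
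    most $\tau$ parts of smaller size. So if $G \notin U$, the recursion would continue.
  \end{itemize}

  Well-order each piece $Q \subseteq G$ in order type $|Q|$. For a pair $(B,\nu)$, obtain
  $G_{B,\nu}$ from $B \cap G$ by deleting every point that has fewer than $\nu$ predecessors
  in $B$ within its own piece. Only a small set is deleted, so $G_{B,\nu} \in U$.

  Given $s \in [\mu]^{\leq \tau}$, let $Z$ be the union, over all pieces $Q \subseteq G$, of the
  downward closure of $s \cap Q$ in $Q$. By (a), $Z \notin U$. If $(B,\nu)$ is a witness for
  $\mu \setminus Z$, then every point of $B \cap Z$ was deleted, so
  $G_{B,\nu} \cap s = \emptyset$.
\end{proof}

\begin{corollary} \label{power_cor}
  For every small set $I$, there is $Y \subseteq {^I}U$ with $|Y| \leq \chi^*(U)$ such that,
  for every $p \in {^I}U$, some $y \in Y$ satisfies $y(\iota) \subseteq p(\iota)$ for all
  $\iota \in I$.
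\end{corollary}

\begin{proof}
  If $\lambda = 2^\mu$, take $Y = {^I}U$. Otherwise, by Theorem \ref{ultrapower_thm}, there is
  a small set $\mc R$ of functions from $\mu$ to the power set of $I$ such that every
  function of this kind is a.e.\ equal to a member of $\mc R$. By Lemma
  \ref{character_lemma}, $U$ has a base $\mc B'$ of size $\lambda$. Let $Y$ consist of those
  elements of ${^I}U$ that have the form
  \[
    y_{B,r}(\iota) = \{x \in B \mid \iota \in r(x)\} \qquad (B \in \mc B',\ r \in \mc R).
  \]
  Given $p \in {^I}U$, find $r \in \mc R$ and $B \in \mc B'$ such that
  $r(x) = \{\iota \mid x \in p(\iota)\}$ for all $x \in B$. Then
  $y_{B,r}(\iota) = B \cap p(\iota) \in U$ for all $\iota \in I$.
\end{proof}

\section{Catching functions} \label{catching_section}

We now return to $\kappa$. In place of the framework of \cite[\S 4]{lh}, we use a lemma that
does not mention any cardinal characteristic.

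\begin{definition}
  A set $K$ \emph{catches} a function $f$ with $\dom(f) \subseteq \theta$ if $\dom(f \cap K)$
  is stationary. A \emph{catching family} for $\langle Y_i \mid i \in S \rangle$ is a family
  $\mc K$ of sets, each of size less than $\kappa$, such that every
  $f \in \prod_{i \in S} Y_i$ is caught by a member of $\mc K$.
\end{definition}

\begin{lemma} \label{catching_lemma}
  Let $S \subseteq \theta$ be stationary, $\varphi : S \to \On$, and $\beta = \|\varphi\|_S$.
  Assume at least one of the following:
  \begin{itemize}
    \item[(A)] $\varphi_\beta$ exists and $\varphi = \varphi_\beta \restriction S$;
    \item[(B)] $\nu^\theta \leq \kappa^{+\beta}$ for all $\nu < \kappa$.
  \end{itemize}
  If $|Y_i| \leq \kappa_i^{+\varphi(i)}$ for all $i \in S$, then
  $\langle Y_i \mid i \in S \rangle$ has a catching family of size at most $\kappa^{+\beta}$.
\end{lemma}

Under (A) we follow the induction of \cite[\S 4]{lh}. The difference is that PCF generators
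let us handle all stationary sets with a single family, so the limit step does not need a
dense collection of stationary sets.

\begin{proof}[Proof of Lemma \ref{catching_lemma} under (A)]
  We prove the following by induction on $\beta$: if
  $|Y_i| \leq \kappa_i^{+\varphi_\beta(i)}$ for all $i < \theta$, then a single family of size
  at most $\lambda := \kappa^{+\beta}$ is a catching family for
  $\langle Y_i \mid i \in T \rangle$ for every stationary $T \subseteq \theta$. We may assume
  that $Y_i = \kappa_i^{+\varphi_\beta(i)}$, and we may ignore nonstationary sets of indices.

  If $\beta = 0$, the sets $\theta \times \kappa_j$, for $j < \theta$, suffice by Fodor's lemma.

  If $\beta$ is a nonzero limit ordinal, take the union, over $\alpha < \beta$, of the
  families for $\langle \kappa_i^{+\varphi_\alpha(i)} \mid i < \theta \rangle$. Let
  $f \in \prod_{i \in T} Y_i$. By Fact \ref{canonical_fact}(2), there is
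  $\psi <_T \varphi_\beta$ with $f(i) < \kappa_i^{+\psi(i)}$ for $i \in T$. By Fact
  \ref{canonical_fact}(3), there is $\alpha < \beta$ such that
  $f(i) < \kappa_i^{+\varphi_\alpha(i)}$ on a stationary set. So $f$ is caught.

  Suppose that $\beta = \alpha + 1$. We may assume that $Y_i$ is the regular cardinal
  $\lambda_i := \kappa_i^{+\varphi_\alpha(i)+1}$. Apply Fact \ref{generator_fact} to
  $A = \{\lambda_i \mid i < \theta\}$ and $\lambda$ to obtain $\mc A$. Choose
  $\mc G \subseteq \prod A$ of size at most $\lambda$ such that, for each $B \in \mc A$, every
  element of $\prod B$ is strictly dominated on $B$ by a member of $\mc G$. For
  $g \in \mc G$ we have $|g(\lambda_i)| \leq \kappa_i^{+\varphi_\alpha(i)}$, so the induction
  hypothesis gives a family $\mc K_g$ for $\langle g(\lambda_i) \mid i < \theta \rangle$. We
  check that $\bigcup_{g \in \mc G} \mc K_g$ works.

  For $T \subseteq \theta$ and $f \in \prod_{i \in T} \lambda_i$, define $\hat f \in \prod A$ by
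  $\hat f(a) = \sup\{f(i) \mid i \in T,\ \lambda_i = a\}$. Now fix such $T$ and $f$, with $T$
  stationary. By Fact \ref{canonical_fact}(4), there are a stationary $T' \subseteq T$ and a
  $<_{T'}$-cofinal $\mc H \subseteq \prod_{i \in T'} \lambda_i$ of size at most $\lambda$. Let
  $D$ be an ultrafilter on $\theta$ containing $T'$ and all clubs, and let $D'$ be its image
  under $i \mapsto \lambda_i$. Then $\{\hat h \mid h \in \mc H\}$ is cofinal in $\prod A/D'$,
  so $D'$ contains some $B \in \mc A$. The set $T'' = \{i \in T \mid \lambda_i \in B\}$ is in
  $D$ and is therefore stationary. Take $g \in \mc G$ with $\hat f < g$ on $B$. Then
  $f(i) < g(\lambda_i)$ for all $i \in T''$, so a member of $\mc K_g$ catches $f$.
\end{proof}

Under (B) we use the counting lemma of Galvin and Hajnal \cite{galvin_hajnal}, and we
include a proof of the exact form that we need. Call a family of functions on $S$
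\emph{almost disjoint} if any two of its members agree only on a nonstationary set. Let
$\Delta = \sup_{\nu < \kappa} \nu^\theta$, and note that $\Delta \geq \kappa + 2^\theta$.

\begin{lemma} \label{counting_lemma}
  Let $S \subseteq \theta$ be stationary, $\varphi : S \to \On$, and
  $|Y_i| \leq \kappa_i^{+\varphi(i)}$ for $i \in S$. Every almost disjoint
  $F \subseteq \prod_{i \in S} Y_i$ has size at most $\kappa^{+\|\varphi\|_S} + \Delta$.
\end{lemma}

\begin{proof}
  We argue by induction on $\beta = \|\varphi\|_S$, for all $S$ and $\varphi$ at once, and we
  may assume that $Y_i = \kappa_i^{+\varphi(i)}$. A member of $F$ is determined by its
  restriction to any stationary set.

  Suppose first that $\kappa^{+\beta} \leq \Delta$. The set
  $T = \{i \in S \mid \varphi(i) \leq \beta\}$ is stationary. If $\beta = 0$, each $f \in F$ is
  bounded below $\kappa$ on a stationary subset of $T$, so $|F| \leq \Delta$. If $\beta > 0$,
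  then $\Delta > \kappa$, so $\Delta = \kappa^\theta$. Restricting to $T$ then gives
  $|F| \leq (\kappa^{+\beta})^\theta \leq \Delta$.

  From now on let $\kappa^{+\beta} > \Delta$. Then $\beta > 0$, so after discarding a
  nonstationary set we may assume that $\varphi$ is nowhere zero. For $f \in F$, choose
  $\psi_f$ with $\psi_f(i) < \varphi(i)$ and $|f(i)+1| \leq \kappa_i^{+\psi_f(i)}$ for all
  $i \in S$.

  Suppose that $\beta = \alpha+1$, so that $\Delta \leq \kappa^{+\alpha}$. For $f \in F$, let
  $F_f$ be the set of $g \in F$ such that $g \leq f$ on some $T \subseteq S$ with
  $\|\varphi\|_T = \beta$. For any such $T$ we have $\|\psi_f\|_T \leq \alpha$, so the induction
  hypothesis yields $|F_f| \leq 2^\theta \cdot \kappa^{+\alpha} = \kappa^{+\alpha}$. By Fact
  \ref{rank_fact}(2), for all $f,g \in F$, either $g \in F_f$ or $f \in F_g$. If
  $|F| > \kappa^{+\beta}$, take $F' \subseteq F$ of size $\kappa^{+\beta}$ and
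  $g \in F \setminus \bigcup_{f \in F'} F_f$. Then $F' \subseteq F_g$, which is impossible.

  Suppose that $\beta$ is a limit ordinal, and let $\Theta$ be a large regular cardinal. For
  each $\alpha < \beta$, fix $N_\alpha \prec H(\Theta)$ of size $2^\theta$ that is closed under
  $\theta$-sequences and contains $\alpha$, $\varphi$, and all subsets of $\theta$. Given
  $f \in F$, let $\alpha = \|\psi_f\|_S < \beta$, and let $\psi(i)$ be the least ordinal in
  $N_\alpha$ that is at least $\psi_f(i)$. Both $\psi$ and
  $T = \{i \in S \mid \psi_f(i) < \psi(i)\}$ belong to $N_\alpha$.

  If $\|\psi_f\|_T = \alpha$, then $\|\psi\|_T > \alpha$, so by elementarity there is
  $\psi' \in N_\alpha$ with $\psi' <_T \psi$ and $\|\psi'\|_T \geq \alpha$. The values of $\psi'$
  lie in $N_\alpha$, so $\psi' <_T \psi_f$, a contradiction. Fact \ref{rank_fact}(2) now gives
  $\|\psi\|_S \leq \|\psi_f\|_{S \setminus T} = \alpha$. Thus every $f \in F$ lies in
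  $\prod_{i \in S} \kappa_i^{+\psi(i)+1}$ for some $\psi \in \bigcup_{\alpha < \beta} N_\alpha$
  with $\|\psi+1\|_S < \beta$. By the induction hypothesis,
  $|F| \leq |\beta| \cdot 2^\theta \cdot \kappa^{+\beta} = \kappa^{+\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{catching_lemma} under (B)]
  A maximal almost disjoint subset of $\prod_{i \in S} Y_i$ is a catching family. By Lemma
  \ref{counting_lemma}, its size is at most $\kappa^{+\beta}$.
\end{proof}

\section{The five characteristics} \label{instance_section}

In this section, $S$, $\varphi$, and $\beta$ satisfy the hypotheses of Lemma
\ref{catching_lemma}, and $\lambda = \kappa^{+\beta}$. These hypotheses are unaffected when
$S$ is intersected with a club. We may therefore assume that every $i \in S$ is a nonzero
limit ordinal, so that $\kappa_i$ is singular of cofinality $\cf(i) < \theta$. We always take
the members of a catching family for $\langle Y_i \mid i \in S \rangle$ to be subsets of
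$\bigcup_{i \in S} (\{i\} \times Y_i)$.

\subsection{The ultrafilter number}

As in \cite{lh}, $\mf u_\mu$ is the least value of $\chi^*(U)$ for a uniform ultrafilter $U$
on $\mu$. By Lemma \ref{character_lemma}, the next result is equally true if $\chi$ is used
instead.

\begin{lemma} \label{u_lemma}
  If $\kappa$ is a strong limit and $\mf u_{\kappa_i} \leq \kappa_i^{+\varphi(i)}$ for all
  $i \in S$, then $\mf u_\kappa \leq \lambda$.
\end{lemma}

\begin{proof}
  Intersecting $S$ with a club, assume that $\kappa_i$ is a strong limit for each $i \in S$.
  Choose a uniform ultrafilter $U_i$ on $\kappa_i$ with
  $\chi^*(U_i) \leq \kappa_i^{+\varphi(i)}$. Let $\mc T$ be the set of stationary subsets of
  $S$. Since $|\mc T| \leq 2^\theta < \kappa_i$, Corollary \ref{power_cor} applies to $U_i$ and
  $\mc T$. Let $Y_i \subseteq {^{\mc T}}U_i$ be the resulting family, and let $\mc K$ be a
  catching family for $\langle Y_i \mid i \in S \rangle$ of size at most $\lambda$. For
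  $T \in \mc T$, put
  \[
    \mc C_T = \Bigl\{ \langle g(i)(T) \mid i \in T \rangle \Bigm|
    g \in \prod_{i \in T} Y_i \text{ and } g \subseteq K \text{ for some } K \in \mc K \Bigr\}.
  \]
  Each $K \in \mc K$ has fewer than $\kappa$ subsets, so $|\mc C_T| \leq \lambda$.

  \begin{claim}
    There is $T \in \mc T$ such that, for every $p \in \prod_{i \in T} U_i$, some
    $c \in \mc C_T$ satisfies $c(i) \subseteq p(i)$ for all $i \in T$.
  \end{claim}

  If not, fix a counterexample $p_T$ for every $T \in \mc T$. For each $i \in S$, choose
  $f(i) \in Y_i$ such that $f(i)(T) \subseteq p_T(i)$ whenever $i \in T \in \mc T$. Some
  $K \in \mc K$ catches $f$. Let $T = \dom(f \cap K)$. Then
  $\langle f(i)(T) \mid i \in T \rangle \in \mc C_T$, which contradicts the choice of $p_T$ and
  proves the Claim.

  Fix $T$ as in the Claim and a uniform ultrafilter $D$ on $T$. As in \cite{garti_shelah}, we
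  finish by summing ultrafilters. The set $\Omega = \bigcup_{i \in T} (\{i\} \times \kappa_i)$
  has size $\kappa$. For $X \subseteq \Omega$, let
  \[
    X \in U \iff \{i \in T \mid \{\eta \mid (i,\eta) \in X\} \in U_i\} \in D.
  \]
  Then $U$ is a uniform ultrafilter on $\Omega$. By the Claim, the sets
  $\bigcup_{i \in A} (\{i\} \times c(i))$, for $A \in D$ and $c \in \mc C_T$, form a base for
  $U$. There are at most $2^\theta \cdot \lambda = \lambda$ of them.
\end{proof}

\subsection{Meeting, density, and reaping numbers}

For infinite cardinals $\sigma \leq \mu$, the \emph{meeting number} $m(\sigma,\mu)$ is the
least size of a family $Y \subseteq [\mu]^\sigma$ such that each $z \in [\mu]^\sigma$ satisfies
$|y \cap z| = \sigma$ for some $y \in Y$. Requiring $y \subseteq z$ instead defines the
\emph{density} $d(\sigma,\mu)$. Both are nondecreasing in $\mu$. The \emph{reaping number}
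$\mf r_\mu$ is the least size of a family $Y \subseteq [\mu]^\mu$ such that each
$z \subseteq \mu$ satisfies $|y \cap z| < \mu$ or $|y \setminus z| < \mu$ for some $y \in Y$.
Write
\[
  \underline m = \sum_{j < \theta} m(\theta,\kappa_j), \qquad
  \underline d = \sum_{j < \theta} d(\theta,\kappa_j).
\]
Once Lemma \ref{catching_lemma} is available, the arguments that Lambie-Hanson uses for
rank $0$ in \cite[\S 5]{lh} apply directly at every rank.

\begin{lemma} \label{mdr_lemma}
  \leavevmode
  \begin{enumerate}
    \item If $m(\cf(i),\kappa_i) \leq \kappa_i^{+\varphi(i)}$ for all $i \in S$, then
    $m(\theta,\kappa) \leq \lambda + \underline m$.
    \item If $d(\cf(i),\kappa_i) \leq \kappa_i^{+\varphi(i)}$ for all $i \in S$, then
    $d(\theta,\kappa) \leq \lambda + \underline d$.
    \item If $\mf r_{\kappa_i} \leq \kappa_i^{+\varphi(i)}$ for all $i \in S$, then
    $\mf r_\kappa \leq \lambda + \underline d$.
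  \end{enumerate}
\end{lemma}

\begin{proof}
  In each case let $Y_i$ be a family exemplifying the hypothesis at $\kappa_i$, and let
  $\mc K$ be a catching family for $\langle Y_i \mid i \in S \rangle$ of size at most
  $\lambda$. For each $K \in \mc K$ with $|K| \geq \theta$, choose a subfamily of $[K]^\theta$
  exemplifying $m(\theta,|K|)$ in case (1), or $d(\theta,|K|)$ in cases (2) and (3). Let
  $\mc W$ be the union of these subfamilies; its size is within the asserted bound. For
  $w \in \mc W$, let $y_w = \bigcup\{y \mid (i,y) \in w \text{ for some } i\}$.

  For (1) and (2), note that $|y_w| \leq \theta$. Bounded subsets of $\kappa$ are handled by
  $\underline m$ or $\underline d$ further sets, so consider an unbounded
  $z \in [\kappa]^\theta$. For all $i$ in some club $C$, there is a set
  $z_i \subseteq z \cap \kappa_i$ of order type $\cf(i)$ that is cofinal in $\kappa_i$. Choose
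  $f \in \prod_{i \in S} Y_i$ so that, for $i \in S \cap C$, we have $|f(i) \cap z_i| = \cf(i)$
  in case (1) and $f(i) \subseteq z_i$ in case (2). Either way, $f(i) \cap z$ is cofinal in
  $\kappa_i$. Let $K \in \mc K$ catch $f$, and put
  $u = (f \restriction C) \cap K \in [K]^\theta$. Take $w \in \mc W$ with $|w \cap u| = \theta$
  in case (1) and $w \subseteq u$ in case (2). Then $y_w \cap z$ is unbounded in $\kappa$ and
  so has size $\theta$. In case (2) we also have $y_w \subseteq z$.

  For (3), let $z \subseteq \kappa$. Choose $f(i) \in Y_i$ such that $f(i) \cap z$ or
  $f(i) \setminus z$ has size less than $\kappa_i$, and let $K \in \mc K$ catch $f$. By
  Fodor's lemma, there are $z' \in \{z, \kappa \setminus z\}$, $j < \theta$, and a stationary
  $T \subseteq \dom(f \cap K)$ such that $|f(i) \cap z'| < \kappa_j$ for all $i \in T$. Take
  $w \in \mc W$ with $w \subseteq f \restriction T$. Then $|y_w| = \kappa$ and
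  $|y_w \cap z'| \leq \kappa_j$.
\end{proof}

\subsection{The dominating number}

The \emph{dominating number} $\mf d_\mu$ is the least size of a family
$Y \subseteq {^\mu}\mu$ such that each $z \in {^\mu}\mu$ lies strictly below some $y \in Y$
outside a set of size less than $\mu$. It is greater than $\mu$. For regular $\sigma$, let
$D(\mu,\sigma)$ be the cofinality of ${^\mu}\sigma$ under pointwise domination; this is
nondecreasing in $\mu$.

The error term for $\mf d_\kappa$ disappears because the numbers $\mf d_{\kappa_i}$ already
bound everything that we need below $\kappa$. Clause (1) of the next lemma is folklore, and
(2) isolates a pressing-down argument from \cite[\S 5]{lh}. Clause (3) and its proof are due
to Hayashi \cite[Theorem 4.1]{hayashi}, who states it for singular $\mu$ of cofinality
$\theta$.

\begin{lemma} \label{domination_lemma}
  Let $\mu \geq \theta$ be a cardinal.
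  \begin{enumerate}
    \item $\mf d_\mu = D(\mu,\cf(\mu))$.
    \item If $\sigma < \theta$ is an infinite regular cardinal, then
    $D(\mu,\theta) \leq D(\mu,\sigma)$.
    \item $\cf([\mu]^\theta, \subseteq) \leq D(\mu,\theta)$, and hence
    $m(\theta,\mu) \leq D(\mu,\theta)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) $D(\mu,\cf(\mu))$ is the pointwise cofinality of ${^\mu}\mu$, so it is at least
  $\mf d_\mu$. Conversely, view a dominating family as consisting of functions on
  $\mu \times \mu$. If $y$ dominates $(\eta,\zeta) \mapsto z(\eta)$ with fewer than $\mu$
  exceptions, then $y(\cdot,\zeta)$ dominates $z$ everywhere for some $\zeta < \mu$.

  (2) Let $E = \{\gamma < \theta \mid \cf(\gamma) = \sigma\}$. The product
  $\prod_{(\eta,\gamma) \in \mu \times E} \gamma$ has pointwise cofinality $D(\mu,\sigma)$. For
  $g$ in this product, let $g^*(\eta)$ be a value that $g(\eta,\cdot)$ takes stationarily
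  often. Given $z \in {^\mu}\theta$, let $z'(\eta,\gamma) = z(\eta)$ if $z(\eta) < \gamma$, and
  let $z'(\eta,\gamma) = 0$ otherwise. Then $z' \leq g$ implies $z \leq g^*$.

  (3) Let $E = \{\gamma \leq \mu \mid \cf(\gamma) = \theta\}$. The product
  $\prod_{\gamma \in E} \gamma$ has pointwise cofinality at most $D(\mu,\theta)$. For
  $x \in [\mu]^\theta$, let $f_x(\gamma) = \sup(x \cap \gamma)$ if this is less than $\gamma$,
  and let $f_x(\gamma) = 0$ otherwise. It suffices to show that, for each $g$ in the product,
  $\bigcup\{x \mid f_x \leq g\}$ has size at most $\theta$. If not, let $\delta$ be the supremum
  of its first $\theta^+$ elements. Choose $x_\xi$, for $\xi < \theta$, such that
  $f_{x_\xi} \leq g$ and the ordinals $\sup(x_\xi \cap \delta)$ strictly increase. Their
  supremum $\gamma$ is in $E$, and the values $f_{x_\xi}(\gamma) = \sup(x_\xi \cap \delta)$ are
  cofinal in $\gamma$. This contradicts $g(\gamma) < \gamma$.
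\end{proof}

\begin{lemma} \label{d_lemma}
  If $\mf d_{\kappa_i} \leq \kappa_i^{+\varphi(i)}$ for all $i \in S$, then
  $\mf d_\kappa \leq \lambda$.
\end{lemma}

\begin{proof}
  By Lemma \ref{domination_lemma}(1) and (2), for each $i \in S$ there is a pointwise cofinal
  $Y_i \subseteq {^{\kappa_i}}\theta$ of size at most $\kappa_i^{+\varphi(i)}$. By Fact
  \ref{rank_fact}(3), this bound is at most $\lambda$ for unboundedly many $i \in S$. Hence
  $D(\mu,\theta) \leq \lambda$ whenever $\theta \leq \mu < \kappa$, and so
  $\underline m \leq \lambda$ by Lemma \ref{domination_lemma}(3).

  Fix a pointwise cofinal $\mc H \subseteq {^\theta}\theta$ and a catching family $\mc K$ for
  $\langle Y_i \mid i \in S \rangle$, both of size at most $\lambda$. Form $\mc W$ as in case
  (1) of Lemma \ref{mdr_lemma}, so that $|\mc W| \leq \lambda$. For $\eta < \kappa$, let
  $j(\eta)$ be the least $j$ with $\eta < \kappa_j$. For each $w \in \mc W$, fix an enumeration
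  $\langle (i_\zeta,y_\zeta) \mid \zeta < \theta \rangle$ of $w$. For $h \in \mc H$, define
  $g_{w,h} \in {^\kappa}\theta$ by
  \[
    g_{w,h}(\eta) = \sup\{y_\zeta(\eta) \mid \zeta \leq h(j(\eta)) \text{ and }
    \eta < \kappa_{i_\zeta}\}.
  \]

  Let $z \in {^\kappa}\theta$. Choose $f \in \prod_{i \in S} Y_i$ with
  $z \restriction \kappa_i \leq f(i)$ for all $i \in S$. Since $f$ is caught, some
  $w \in \mc W$ satisfies $|w \cap f| = \theta$. For each $j < \theta$, pick $\zeta(j)$ such that
  $(i_{\zeta(j)}, y_{\zeta(j)}) \in f$ and $i_{\zeta(j)} \geq j$. If $h \in \mc H$ dominates
  $j \mapsto \zeta(j)$, then $z \leq g_{w,h}$. Thus
  $\mf d_\kappa = D(\kappa,\theta) \leq \lambda$.
\end{proof}

We can now state our result in full.

\begin{mainthm}
  Assume that
  \begin{itemize}
    \item $\omega < \theta = \cf(\kappa) < \kappa$, and
    $\langle \kappa_i \mid i < \theta \rangle$ enumerates a club of cardinals in $\kappa$,
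    with $\kappa_0 > \theta$;
    \item $S \subseteq \theta$ is stationary, $\varphi : S \to \On$, and
    $\beta = \|\varphi\|_S$;
    \item either $\varphi$ is the restriction of a canonical function, or
    $\nu^\theta \leq \kappa^{+\beta}$ for all $\nu < \kappa$ (the latter is automatic if
    $\kappa$ is a strong limit);
    \item $\mf x(\mu)$ denotes one of $m(\cf(\mu),\mu)$, $d(\cf(\mu),\mu)$, $\mf r_\mu$,
    $\mf d_\mu$, and $\mf u_\mu$;
    \item $\mf x(\kappa_i) \leq \kappa_i^{+\varphi(i)}$ for every $i \in S$.
  \end{itemize}
  Then:
  \begin{enumerate}
    \item For the meeting number,
    $\mf x(\kappa) \leq \kappa^{+\beta} + \sum_{j < \theta} m(\theta,\kappa_j)$.
    \item For the density and the reaping number,
    $\mf x(\kappa) \leq \kappa^{+\beta} + \sum_{j < \theta} d(\theta,\kappa_j)$.
    \item For the dominating number, $\mf x(\kappa) \leq \kappa^{+\beta}$.
    \item For the ultrafilter number, $\mf x(\kappa) \leq \kappa^{+\beta}$, provided that
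    $\kappa$ is a strong limit.
  \end{enumerate}
\end{mainthm}

\begin{proof}
  By Fact \ref{canonical_fact}(1), the third assumption gives (A) or (B) of Lemma
  \ref{catching_lemma}. Now apply Lemmas \ref{mdr_lemma}, \ref{d_lemma}, and \ref{u_lemma}.
\end{proof}

The Main Corollary follows, since
$m(\theta,\kappa_j) \leq d(\theta,\kappa_j) \leq \kappa_j^\theta$.

\section{Open questions} \label{question_section}

The strong limit hypothesis is used throughout Section \ref{ultrafilter_section}, so the
following part of Lambie-Hanson's question remains.

\begin{question}
  Does clause (4) of the Main Theorem hold if we assume only that $\nu^\theta < \kappa$ for all
  $\nu < \kappa$?
\end{question}

The error terms that remain for $m(\theta,\kappa)$ and $d(\theta,\kappa)$ are lower bounds for
those cardinals. So, under the hypotheses of the Main Theorem, each of the two is at most
$\kappa^{+\beta}$ exactly when its error term is. We have no such justification in the case
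of the reaping number.

\begin{question}
  Is it a theorem of $\zfc$ that, if $\mf r_{\kappa_i} = \kappa_i^+$ for stationarily many
  $i < \theta$, then $\mf r_\kappa = \kappa^+$?
\end{question}

A positive answer to our last question would remove the third assumption from the Main
Theorem.

\begin{question}
  Is Lemma \ref{catching_lemma} true when neither (A) nor (B) holds?
\end{question}

\end{document}
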